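\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\D}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\ex}{\varepsilon}
\newcommand{\RP}{\mathbb{RP}^2}

\begin{document}

\title{Normal pseudomanifolds with $g_2\leq 4$\\ and homology manifolds with $g_2\leq 5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Homology manifolds with $g_2\leq 2$ are known to be polytopal spheres, and those with $g_2=3$ are known to be spheres. We prove that, for every $d\geq 3$, a normal $d$-pseudomanifold with $g_2\leq 4$ is either the boundary of a simplicial polytope or PL homeomorphic to $\mathbb S^{d-3}\star\RP$. The bound $4$ is optimal in every dimension, and the case $g_2=3$ answers a question of Zheng. We also prove that every connected homology $d$-manifold with $g_2\leq5$ is a PL sphere, obtained from boundaries of simplices by connected sums, edge expansions and bistellar moves. No larger bound is valid in all dimensions.
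\end{abstract}

\noindent{\small {\em MSC 2020\,:} Primary 05E45; Secondary 52B05, 52C25, 57Q15.}

\section{Introduction}

For a $d$-dimensional simplicial complex $\D$, put $g_2(\D):=f_1(\D)-(d+1)f_0(\D)+\binom{d+2}{2}$. The lower bound theorem \cite{Walkup,BarnetteLBT,Kalai,Fogelsanger,Tay} states that a normal pseudomanifold of dimension $d\geq3$ has $g_2\geq0$, with equality exactly for stacked spheres. Nevo and Novinsky described the homology spheres with $g_2=1$, and Zheng treated $g_2=2$. Their descriptions have the following consequence. A complex is {\em polytopal} if it is isomorphic to the boundary complex of a simplicial polytope.

\begin{Proposition}{\rm\cite{NN,Zheng}}
Every connected homology manifold of dimension at least $3$ with $g_2\leq2$ is polytopal.
\end{Proposition}

Basak and Sarkar settled the topology for the next value.

\begin{Proposition}{\rm\cite{BS1}}\label{source}
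Every connected homology manifold of dimension at least $3$ with $g_2=3$ is a triangulated sphere.
\end{Proposition}

For $d\geq4$ they also showed that each prime example comes from one of five constructions. These involve joins, cyclic spheres, edge expansions, edge contractions and (generalized) bistellar moves. For larger $g_2$, the sphere theorems we know of concern low dimensions: $3$-manifolds with $g_2\leq9$ \cite{Walkup} and homology $4$-manifolds with $g_2\leq5$ \cite{BS2}.

Singularities first appear at $g_2=3$, and Zheng \cite{Zheng} asked whether $\mathbb S^{d-3}\star\RP$ is the only non-spherical type with this value. For $d=3$ this was proved by Basak and Swartz \cite{BSw}, and Basak and Gupta \cite{BG} extended the three-dimensional classification to $g_2=4$. For $d\geq4$, the answer was obtained in \cite{BS1} under the hypothesis that the complex and all its vertex links are prime.

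In this article we prove the following two theorems. Homology manifolds may be taken over any field.

\begin{Theorem}\label{MainA}
Let $d\geq3$, and let $\D$ be a connected homology $d$-manifold with $g_2(\D)\leq5$.
\begin{enumerate}[$(i)$]
\item $\D$ is a PL sphere. It is obtained from boundaries of $(d+1)$-simplices by connected sums, edge expansions and bistellar moves, and every intermediate sphere has $g_2\leq5$.
\item If $g_2(\D)\leq4$, then $\D$ is polytopal, and connected sums and edge expansions suffice.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{MainB}
Let $d\geq3$, and let $\D$ be a normal $d$-pseudomanifold with $g_2(\D)\leq4$. Then $\D$ is polytopal or PL homeomorphic to $\mathbb S^{d-3}\star\RP$.
\end{Theorem}

The bound $4$ is optimal for every $d\geq3$, and the bound $5$ is optimal for $d=4$ (Remark \ref{sharp}). To our knowledge, polytopality is new already for $g_2=3$. The proofs use none of the classifications for $g_2\geq1$ quoted above. The main tool is Lemma \ref{delete}, which finds vertices whose deletion leaves a rigid graph. It strengthens the observation of Nevo and Novinsky \cite{NN} that every vertex of a prime sphere with $g_2>0$ takes part in a stress.

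Section 2 collects definitions and tools. Section 3 treats homology manifolds first and singular complexes second.

\section{Preliminaries}

\subsection{Normal pseudomanifolds}

We identify a face with its vertex set and write $\s\tau$ for $\s\cup\tau$. A {\em normal $d$-pseudomanifold} is a pure connected $d$-dimensional complex in which every ridge lies in two facets and every face of codimension at least two has a connected link. In such a complex, any two facets containing a face $\s$ are joined by a chain of facets meeting in ridges that contain $\s$. A {\em missing face} is a minimal set of vertices that is not a face. It is a {\em missing facet} if it has $d+1$ elements, and the complex is {\em prime} if it has no missing facet. From now on, {\em sphere} and {\em manifold} mean PL sphere and connected combinatorial manifold. A vertex is {\em singular} if its link is not a sphere.

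Throughout, $\D$ is a normal $d$-pseudomanifold with $d\geq3$, and $D:=d+1$ is the size of a facet. We write $V$ for its vertex set, $G$ for its graph, $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. Put
\[
g_1:=|V|-D-1,\qquad \ex(v):=|N(v)|-D\geq0 .
\]
Thus $v$ has $g_1-\ex(v)$ non-neighbors, and $G$ has $\binom{g_1+1}{2}-g_2$ non-edges.

If $g_1=0$, then $\D$ is the boundary of a simplex. If $g_1=1$, then $\D=\p\s\star\p\tau$. The case $g_1=2$ is covered by a theorem of Frankl and F\"uredi \cite{FF} on triple systems in which every four points span zero or two triples, together with Gale duality \cite[Section 6.3]{Grunbaum}. See also \cite{Mani,BD98}. We write $\RP_6$ for the six-vertex projective plane.

\begin{Proposition}\label{FF}
Let $L$ be a normal pseudomanifold whose vertices lie in a set $W$ and whose facets have $|W|-3$ elements. Let $T$ be the set of complements in $W$ of the facets. Then one of the following holds.
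\begin{enumerate}[$(i)$]
\item $W$ is partitioned into six nonempty classes, indexed by the vertices of $\RP_6$, and $T$ consists of the transversals of the triangles. Then $L$ is $\RP_6$ or an iterated one-vertex suspension of it.
\item $W$ can be placed on the unit circle, with no antipodal pair, so that $T$ consists of the triangles containing the origin. Then $L$ is polytopal. If $W=V(L)$, then $W$ splits into $2r+1\geq3$ cyclically ordered nonempty classes, and the missing faces of $L$ are the unions of $r$ consecutive classes.
\end{enumerate}
\end{Proposition}

For $r=1$, $L$ is the join of the boundaries of the three classes. For $r=2$, with classes $C_i$ $(i\in\mathbb Z_5)$, $T$ consists of the transversals of $C_i,C_{i+1},C_{i+3}$.

For $x\in W$, consider the graph $\{ab: xab\in T\}$. In case $(i)$ it is a blow-up of the $5$-cycle, possibly with isolated vertices. In case $(ii)$ it is bipartite and the neighborhoods on each side are nested; in particular it has no induced pair of disjoint edges.

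An edge of a triangulated $\RP$ is {\em contractible} if its ends have exactly two common neighbors, that is, if it lies in no non-facial $3$-cycle. Contracting it gives another triangulation of $\RP$.

\begin{Proposition}{\rm\cite{Barnette82}}\label{irr}
The triangulations of $\RP$ without contractible edges are $\RP_6$ and a seven-vertex triangulation $\RP_7$. The graph of $\RP_7$ is the join of a $K_4$, called the core, with three independent vertices $x_1,x_2,x_3$. The link of a core vertex is a hexagon in which core vertices alternate with the $x_i$.
\end{Proposition}

\subsection{Rigidity}

Call $Y\subseteq V$ {\em rigid} if $|Y|\geq D$ and $G[Y]$ is generically $D$-rigid. Put
\[
\gamma(Y):=f_1(G[Y])-D|Y|+\binom{D+1}{2},\qquad s(v):=\gamma(N[v]).
\]
Then $\gamma(V)=g_2(\D)$, and $s(v)$ equals $\binom{\ex(v)+1}{2}$ minus the number of non-edges in $N(v)$. We use these standard facts \cite{Kalai,Fogelsanger,NN}.
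\begin{itemize}
\item If $F$ is a face with $0\leq|F|\leq D-3$, then $V(\st F)$ is rigid. Moreover $\gamma(V(\st F))=g_2(\lk F)+c$, where $c$ counts the missing edges of $\lk F$ that are edges of $\D$.
\item The union of two rigid sets with at least $D$ common vertices is rigid. Adding to a rigid set a vertex with at least $D$ neighbors in it gives a rigid set.
\item If $Y\subseteq Y'$ are rigid, then $0\leq\gamma(Y)\leq\gamma(Y')$.
\end{itemize}
A closed surface has $g_2=6-3\chi$. So the only surfaces with $g_2\leq5$ are $\mathbb S^2$ and $\RP$, with $g_2=0$ and $g_2=3$ respectively.

\subsection{Structural tools}

A {\em chord} of a vertex $u$ is a missing face $\mu$ of $\lk u$ that is a face of $\D$; equivalently, $u\mu$ is a missing face of $\D$ with $|\mu|\geq2$. An edge $uz$ is {\em admissible} if it lies in no missing face, that is, if $z$ lies in no chord of $u$. This is the usual link condition.

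If $uz$ is admissible and $\lk u$ is a sphere, then contracting $u$ onto $z$ gives a complex $\D/uz$ that is PL homeomorphic to $\D$ (see \cite{BGS}). It has one vertex fewer and at least $D$ edges fewer, so $g_2(\D/uz)\leq g_2(\D)$. The inverse operation is an {\em edge expansion}. If $\lk u=\p\alpha\star\Lambda$ and $\alpha\notin\D$, then $uz$ is admissible for each $z\in\alpha$, and $\D$ is the stellar subdivision of $\D/uz$ at $\alpha$.

Let $\alpha,\beta$ be disjoint nonempty sets with $|\alpha|+|\beta|=D+1$, $\alpha\star\p\beta\subseteq\D$ and $\beta\notin\D$. The corresponding {\em bistellar move} replaces $\alpha\star\p\beta$ by $\p\alpha\star\beta$. It preserves the PL type.

Two vertices are {\em twins} if every facet contains at least one of them. If $x$ has a twin, then $\D$ is the suspension or a one-vertex suspension of $\lk x$. In both cases it is PL homeomorphic to $\mathbb S^0\star\lk x$.

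Suppose the boundary of a missing facet $\s$ is the mod $2$ boundary of a set of facets. Then $\D$ is the connected sum along $\s$ of two normal pseudomanifolds with fewer vertices, and $g_2$ is additive (see \cite{BD08}). Summands of homology manifolds are homology manifolds. We call $\D$ {\em indecomposable} if it is not a connected sum.

If $\D$ is indecomposable, then no set $Z$ of at most $D$ vertices disconnects $G$. Indeed, the facets meeting one component of $G-Z$ would have a nonzero mod $2$ boundary supported on $Z$. This boundary must be $\p Z$, with $|Z|=D$. Both sides of it contain facets other than $Z$, so $Z$ is a missing facet.

\begin{Lemma}\label{delete}
Let $Y\subseteq V$ be a rigid set containing at least two facets.
\begin{enumerate}[$(i)$]
\item If $Y\neq V$, there is $v\notin Y$ with $\gamma(Y)+\ex(v)\leq g_2(\D)$.
\item If $\D$ is indecomposable and $|V\setminus Y|\geq2$, there are distinct $v,w\notin Y$ with
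\[
\gamma(Y)+\ex(v)+\ex(w)-\eta\leq g_2(\D),
\]
where $\eta=1$ if $vw$ is an edge and $\eta=0$ otherwise.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $j=1$ in $(i)$ and $j=2$ in $(ii)$. Let $Z\supseteq Y$ be maximal among the rigid sets with $|V\setminus Z|\geq j$. It suffices to prove $|V\setminus Z|=j$, since the inequalities then read $\gamma(Y)\leq\gamma(Z)$. Suppose $|V\setminus Z|>j$. By maximality, every vertex outside $Z$ has at most $D-1$ neighbors in $Z$.

Let $\mathcal A$ be the set of facets contained in $Z$, and let $\mathcal C$ be its mod $2$ boundary, a nonzero cycle. Each ridge $\rho\in\mathcal C$ lies in a facet $\rho v_\rho$ with $v_\rho\notin Z$, and then $N(v_\rho)\cap Z=\rho$. In particular, the vertices $v_\rho$ are distinct.

Let $p$ be a vertex of $\mathcal C$. The rigid set $N[p]$ shares a facet with $Z$ and is not contained in $Z$. Hence $Z\cup N[p]$ is rigid, and by maximality it omits at most $j-1$ vertices. It omits $v_\rho$ whenever $p\notin\rho$. Thus at most $j-1$ members of $\mathcal C$ avoid $p$.

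On the other hand, if $p\in\rho\in\mathcal C$, then $\rho-p$ lies in a second member of $\mathcal C$, and this member avoids $p$. So $j=2$, exactly one member $\rho_0$ avoids $p$, and all members lie in $\s:=p\rho_0$. Therefore $\mathcal C=\p\s$. Since $\D$ is indecomposable, $\s$ is a facet. As $\s\in\mathcal A$ and $\mathcal A$ has the same boundary as $\{\s\}$, we get $\mathcal A=\{\s\}$. This contradicts the hypothesis on $Y$.
\end{proof}

\section{Proof of the Main Theorems}

For manifolds, we first show that the rational homology is that of a sphere. This restricts the chords at a vertex of small degree, and Lemma \ref{small} then removes such a vertex in a way that can be reversed geometrically. Lemmas \ref{large} and \ref{fourmore} cover the remaining cases, which occur only for $g_2=5$. For singular complexes we take a minimal counterexample, show that it has $g_1\leq3$ (Lemma \ref{g1bound}), and exclude $g_1=3$ (Lemmas \ref{matching} and \ref{last}).

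\subsection{Homology manifolds}

The first lemma is assembled from results of Novik and Swartz. Its six-dimensional case is noted in \cite{Swartz}.

\begin{Lemma}\label{homology}
If $\D$ is a manifold with $g_2(\D)\leq5$, then $H_1(\D;\mathbb Z_2)=0$ and $\D$ has the rational homology of $\mathbb S^d$.
\end{Lemma}

\begin{proof}
The inequality $g_2\geq\binom{d+2}{2}\dim H_1(\D;\mathbb Z_2)$ of \cite{NS1,Murai} gives the first claim. So $\D$ is orientable, and its real Betti numbers satisfy $\beta_1=\beta_{d-1}=0$. We may assume $D\geq5$.

Let $B$ be the quotient of the real face ring by $D$ generic linear forms, and let $A=B/\omega B$ for a further generic linear form $\omega$. By rigidity, $\dim A_2=g_2\leq5$ (see \cite{Lee}). Macaulay's theorem then gives $\dim A_j\leq2j+1$ for $j\geq2$.

By \cite{NS2}, for $0<j<D$ the socle of $B$ has dimension $\binom Dj\beta_{j-1}$ in degree $j$, and the numbers $h''_j:=\dim B_j-\binom Dj\beta_{j-1}$ satisfy $h''_j=h''_{D-j}$. Since $\omega$ annihilates the socle,
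\[
\dim A_j\geq h''_j-h''_{j-1}+\binom Dj\beta_{j-1}\qquad(3\leq j\leq D-2).
\]
Summing over these $j$ yields $\sum_{j=3}^{D-2}\binom Dj\beta_{j-1}\leq(D-4)(D+2)$. If $\beta_i\neq0$ for some $2\leq i\leq d/2$, the left side is at least $\binom D3$. This exceeds $(D-4)(D+2)$ for all $D\geq5$. Poincar\'e duality completes the proof.
\end{proof}

\begin{Lemma}\label{linking}
Let $\D$ be a manifold with $g_2(\D)\leq5$, and let $L=\lk u$. Let $\mu,\nu$ be disjoint missing faces of $L$ with $|\mu|+|\nu|=D+1$. Suppose $V(L)\setminus\mu\nu$ is empty, or is one vertex that is not adjacent in $L$ to some vertex of $\nu$. Then $\mu$ and $\nu$ are not both chords of $u$.
\end{Lemma}

\begin{proof}
The complement of $\p\mu$ in $L$ deformation retracts to the subcomplex induced on $V(L)\setminus\mu$. By hypothesis, $\p\nu$ does not bound there. So $\p\mu$ and $\p\nu$ have nonzero linking number in $L$. If both are chords, then $\p(u\mu)$ and $\p(u\nu)$ are spheres in $\D$ of positive, complementary dimensions that meet only at $u$. Up to sign, their intersection number is this linking number. This contradicts Lemma \ref{homology}.
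\end{proof}

\begin{Lemma}\label{small}
Let $\D$ be a manifold with $g_2(\D)\leq5$. Suppose that $\ex(u)=1$, or that $\ex(u)=2$ and $s(u)\leq2$. Then there is an admissible edge $uz$ such that $\D$ is polytopal whenever $\D/uz$ is.
\end{Lemma}

\begin{proof}
Put $L=\lk u$ and $W=N(u)$. If $\ex(u)=1$, then $L=\p\s\star\p\tau$, and by Lemma \ref{linking} one of $\s,\tau$ is not a face of $\D$. So $\D$ is a stellar subdivision of some $\D/uz$, and stellar subdivisions preserve polytopality.

Let $\ex(u)=2$. As $s(u)\leq2$, the set $W$ contains a non-edge $pq$ of $\D$. It is a missing face of $L$, so $r\leq2$ in Proposition \ref{FF}$(ii)$. If $r=1$, then $\D$ is again a stellar subdivision, at $pq$.

If $r=2$, the classes in cyclic order are $\{p\},\{q\},Q,M,P$, and the missing faces of $L$ are $pq$, $qQ$, $QM$, $MP$ and $Pp$. We claim that two consecutive ones are not chords. Since $pq$ is not a chord, this is clear unless $qQ$ and $Pp$ are both chords. In that case Lemma \ref{linking} shows that neither $MP$ nor $QM$ is a chord.

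So we can name the classes $C_0,\dots,C_4$ so that $C_4C_0$ and $C_0C_1$ are not chords. For $z\in C_0$, the edge $uz$ is admissible. The complex $\D/uz$ is obtained by replacing $\st u$ with a ball $\mathcal B$ bounded by $L$, whose facets are
\begin{equation}\label{ball}
W-cc',\qquad (c,c')\in(C_1\times C_3)\cup(C_2\times C_3)\cup(C_2\times C_4).
\end{equation}

Suppose $\D/uz$ is polytopal. Realize it as the boundary of a pointed cone in $\mathbb R^{D+1}$, and identify the vertices with generators. For each facet $F$, let $\ell_F$ be a linear form that vanishes on $F$ and is positive on the other generators.

The $D+2$ vectors of $W$ satisfy a nontrivial linear relation. Applying $\ell_F$ for the facets \eqref{ball} shows that the coefficients of $c$ and $c'$ have opposite signs or both vanish. The pairs in \eqref{ball} form a connected graph on $W\setminus C_0$, and $C_0$ is linearly independent. So none of these coefficients vanishes. Hence there are vectors $\bar c_i$, each a combination of all the vectors of $C_i$ with positive coefficients, such that
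\[
y:=\bar c_1-\bar c_3\equiv\bar c_4-\bar c_2\pmod{\operatorname{span}C_0}.
\]
All facets of $\mathcal B$ contain $C_0$. For the second type in \eqref{ball} we have $\ell_F(y)<0$. For the first and third types we have $\ell_F(y)=0$ and $\ell_F(\bar c_1+\bar c_4)>0$.

Now let $F\supseteq C_0$ be a facet outside $\mathcal B$ that shares a ridge with a facet of $\mathcal B$. This ridge is a facet of $L$ containing $C_0$. So it is $W-c_1c_2c_4$ or $W-c_1c_3c_4$, with $c_i\in C_i$. In the first case $C_3\subseteq F$, and $c_1\notin F$ because $F\notin\mathcal B$. Thus $\ell_F(y)=\ell_F(\bar c_1)>0$. In the second case, similarly, $\ell_F(y)=\ell_F(\bar c_4)>0$.

Let $\bar c_0$ be the sum of the vectors of $C_0$. Put $\bar u=y-\delta(\bar c_1+\bar c_4)+t\bar c_0$, with $\delta>0$ small and then $t$ large. Then $\ell_F(\bar u)$ is negative on the facets of $\mathcal B$ and positive on all other facets adjacent to $\mathcal B$. The facets with $\ell_F(\bar u)\leq0$ correspond to the vertices of the dual polytope in a closed half-space, so they form a connected set. Hence they are exactly the facets of $\mathcal B$. In particular, the cone stays pointed when $\bar u$ is added. By the beneath--beyond theorem \cite[Section 5.2]{Grunbaum}, its boundary complex is then $\D$.
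\end{proof}

\begin{Lemma}\label{large}
Let $\D$ be a prime manifold with $g_2(\D)\leq5$ and $\ex(v)\geq3$ for all $v$. Then $g_2(\D)=5$, and $\D$ has an admissible edge.
\end{Lemma}

\begin{proof}
A sphere of dimension at least $2$ with $g_2=0$ is two-dimensional or stacked. Unless it is the boundary of a simplex, its missing faces are therefore missing edges and missing facets.

Suppose some $u$ has two or more non-neighbors. Lemma \ref{delete}$(ii)$ gives $s(u)+5\leq g_2(\D)$, so $g_2(\D)=5$ and $s(u)=0$. Then $g_2(\lk u)=0$, and no edge is a chord of $u$. No missing facet of $\lk u$ is a chord either, because $\D$ is prime. So every edge at $u$ is admissible.

Otherwise the $m=\binom{g_1+1}{2}-g_2$ non-edges form a matching. Since $g_1\geq3$, we have $m\geq1$. The ends of a non-edge have $\ex=g_1-1$, so $g_1\geq4$ and $m\geq5$. If $D=4$, then $g_1^2+g_1-10\leq2m\leq|V|=g_1+5$, which is false. So $D\geq5$.

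Take two non-edges $uv$ and $u'v'$. Put $Y=V(\st uu')$ and $Z=V-vv'$. The set $Y\subseteq Z$ is rigid and has at least $D+1$ elements. Every other vertex of $Z$ has at least $|Y|-1$ neighbors in $Y$. So $Z$ is rigid, and $0\leq\gamma(Z)=g_2-2(g_1-1)+1$. This forces $g_2=5$, $g_1=4$, $m=5$ and $\gamma(Z)=0$. Thus $Z$ has $D+3$ elements and contains three non-edges.

If $Y\neq Z$, then $\gamma(Z)=0$ forces $|Y|=D+1$. Then $Y$ is a clique and $Z$ contains at most two non-edges, a contradiction. Hence $Y=Z$. It follows that $\lk uu'$ contains all common neighbors of $u$ and $u'$, has $g_2=0$, and has no missing edge that is an edge of $\D$. A missing face of $\D$ containing $uu'$ would therefore be a missing facet. So $uu'$ is admissible.
\end{proof}

\begin{Lemma}\label{fourmore}
Let $\D$ be a manifold with $g_1=3$ and a non-edge $uv$. Then a sequence of bistellar moves, through manifolds with $g_2\leq5$, turns $\D$ into a manifold that has fewer vertices or has an admissible edge.
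\end{Lemma}

\begin{proof}
Put $W=V-uv$, so that $|W|=D+2$. Let $H$ be the set of pairs $ab\subseteq W$ for which $W-ab$ is a facet. If $H=\emptyset$, then $\D$ is the suspension of $\lk u$, and $u$ has no chords.

Assume $H\neq\emptyset$. It suffices to find a move that adds no vertex, does not add the edge $uv$, and either removes a vertex or decreases $|H|$. The bound on $g_2$ is then automatic.

Place $W$ on the circle as in Proposition \ref{FF}$(ii)$ for $L=\lk u$. Put $\beta(ab)=\{c: abc\in T\}$. This is the set of points on the arc antipodal to the short arc $ab$. Choose $ab\in H$ with $\beta=\beta(ab)$ as large as possible. Then $\beta\neq\emptyset$, since otherwise $\lk u\subseteq\lk v$ and $\D$ would be a suspension with $H=\emptyset$.

\medskip
\noindent\textbf{Claim:} $\beta\notin L$.

Otherwise $W\setminus\beta$ contains a member of $T$. Let the short arc run counterclockwise from $a$ to $b$. Then $W\setminus\beta$ lies on the counterclockwise arc from $-b$ to $-a$. Let $e$ and $c$ be its first and last points there. The counterclockwise arc from $e$ to $c$ is longer than a semicircle, so $e\neq a$ and $c\neq b$.

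Take $f\in\beta$. The triples $abf$, $acf$, $ace$, $bce$ and $bef$ lie in $T$. The link of $W-abcef$ is a $2$-sphere with vertices among $u,v,a,b,c,e,f$. In it, the link of $u$ is the cycle $c,e,b,f,a$, and $cef$ is a face. The $3$-cycles $fac$ and $feb$ bound discs with disjoint interiors, and only $v$ can be an interior vertex. So one of them is a face, which means that $be\in H$ or $ac\in H$. But $\beta(be)$ and $\beta(ac)$ both properly contain $\beta$. This contradiction proves the claim.

\medskip
Put $\alpha=W-ab-\beta$. Then $\alpha\star\p(u\beta)\subseteq\D$ and $u\beta\notin\D$. Also $\alpha\neq\emptyset$, as $\D$ is not the boundary of a simplex. The corresponding bistellar move removes the facet $W-ab$, and all its new facets contain $u$ and avoid $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainA}]
We use induction on $d$ and then on $|V|$. The vertex links have $g_2\leq5$. They are spheres, by induction or because they are two-dimensional. So $\D$ is a manifold.

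If $\D$ has a missing facet, its boundary bounds mod $2$ by Lemma \ref{homology} and duality. So $\D$ is a connected sum, and we apply induction to the summands. Connected sums of polytopal spheres are polytopal.

If $g_1\leq2$, then $\D$ is polytopal. Unless it is the boundary of a simplex, it has an admissible edge, to whose contraction induction applies. For $\D=\p\s\star\p\tau$ take an edge from $\s$ to $\tau$. For $g_1=2$ take an edge between two classes $r$ steps apart.

So let $\D$ be prime with $g_1\geq3$. Then $\ex(v)\geq1$ for all $v$. If Lemma \ref{small} applies to some vertex, both $(i)$ and $(ii)$ follow by induction. Otherwise $\ex(v)\geq2$ for all $v$, and there are two cases.

Suppose some $u$ has $\ex(u)=2$ and $s(u)=3$. It has $g_1-2\geq1$ non-neighbors. Lemma \ref{delete}$(i)$ gives $g_2=5$, and Lemma \ref{delete}$(ii)$ excludes a second non-neighbor. So $g_1=3$, and Lemma \ref{fourmore} applies.

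If there is no such $u$, then Lemma \ref{large} applies. In both cases $g_2=5$, so $(ii)$ is vacuous, and $(i)$ follows by induction.
\end{proof}

\subsection{Singular pseudomanifolds}

Suppose a normal pseudomanifold with $g_2\leq4$ has a singular vertex. Take a face of maximal size whose link is not a sphere. This link is a manifold with $g_2\leq4$. By Theorem \ref{MainA} it is a surface, and hence it is $\RP$. In particular, every singular vertex $v$ has $s(v)\geq g_2(\lk v)\geq3$.

For the rest of this subsection, let $\D$ be a normal $d$-pseudomanifold with $g_2(\D)\leq4$ that has a singular vertex and is not PL homeomorphic to $\mathbb S^{d-3}\star\RP$. Choose it with $d\geq3$ minimal and then with $|V|$ minimal. Every vertex link is then a sphere or PL homeomorphic to $\mathbb S^{d-4}\star\RP$. Moreover, no complex with fewer vertices and $g_2\leq4$ is PL homeomorphic to $\D$. In particular, no admissible edge has a non-singular end.

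\begin{Lemma}\label{minimal}
The complex $\D$ has the following properties.
\begin{enumerate}[$(i)$]
\item $\D$ is indecomposable. In particular, $\ex(v)\geq1$ for all $v$.
\item $\D$ has no twins.
\item The ends of every edge have at least $D$ common neighbors.
\item Let $\ex(u)=1$ and $\lk u=\p\s\star\p\tau$. Then $\s,\tau\in\D$, the set $N[u]$ is a clique, no facet lies in $N(u)$, and $\ex(w)\geq3$ for all $w\in N(u)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
$(i)$ In a connected sum, one summand would have a singular vertex and $g_2\geq3$. The other would have $g_2\leq1$ and be a sphere. So $\D$ would be PL homeomorphic to the first summand.

$(ii)$ Otherwise $\D$ would be PL homeomorphic to the suspension of a vertex link.

$(iii)$ An edge $vw$ has at least $D-1$ common neighbors. If it has exactly $D-1$, then $\lk vw$ is the boundary of the simplex on them, and $vw$ is admissible. So both ends are singular. The set $N[v]\cap N[w]$ has $D+1$ elements, so its $\gamma$ is at most $0$. The rigid set $N[v]\cup N[w]$ therefore has $\gamma\geq s(v)+s(w)\geq6$, a contradiction.

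$(iv)$ No edge at $u$ is admissible, so $\s,\tau\in\D$. Hence $N[u]$ is a clique.

Suppose $\alpha\tau$ is a facet, where $\alpha=\s-a$. Then $\alpha\star\p(u\tau)\subseteq\D$ and $u\tau\notin\D$. The corresponding bistellar move does not increase $g_2$. If $|\alpha|=1$, it removes a vertex. Otherwise the new link of $u$ is $\p\alpha\star\p(a\tau)$ and $\alpha$ is no longer a face, so $u$ has an admissible edge. Both outcomes contradict minimality. By symmetry, no facet lies in $N(u)$.

Finally let $w\in\s$, say. Every facet containing $\s$ has a vertex outside $N[u]$, and no vertex outside $\s$ lies in all these facets. So $w$ has at least two neighbors outside $N[u]$, besides its $D+1$ neighbors in $N[u]$.
\end{proof}

\begin{Lemma}\label{onemore}
Suppose $\ex(u)=1$ and $G-u$ is the join of a clique $F$ of size $D-3$ with the graph of a triangulation $S_0$ of $\RP$. Then $g_1=3$.
\end{Lemma}

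\begin{proof}
By Lemma \ref{minimal}$(i)$ and $(iv)$, all degrees in $S_0$ are at least $4$, and the neighbors of $u$ have degree at least $5$ in $S_0$.

Suppose $S_0$ has a contractible edge $bb'$, with faces $abb'$ and $a'bb'$. By Lemma \ref{minimal}$(iii)$, $u$ is adjacent to $b$ and $b'$. Since $N(u)$ is a clique of size $D+1$, it equals $F\cup\{a,a',b,b'\}$. A second contractible edge would also have both its faces in $\{a,a',b,b'\}$, which produces a vertex of degree $3$. So every other edge lies in a non-facial $3$-cycle.

Such a cycle stays non-facial in $S_0/bb'$. Otherwise $aa'b$ or $aa'b'$ would be a face of $S_0$, again producing a vertex of degree $3$. So $S_0/bb'$ has no contractible edge. The merged vertex has degree $\deg b+\deg b'-4\geq6$. By Proposition \ref{irr}, it is a core vertex of $\RP_7$, and $\deg b=\deg b'=5$.

Some $x_i$ differs from $a$ and $a'$. It has degree $4$ in $S_0$, so $\ex(x_i)=1$ and its neighbors form a clique. These neighbors are the three other core vertices and one of $b,b'$, say $b$. But the neighbors of $b$ other than $b'$ are four consecutive vertices of the alternating hexagon, and only two of those are in the core. This contradiction shows that $S_0$ is $\RP_6$ or $\RP_7$.

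Suppose $S_0=\RP_7$. The vertices $u,x_1,x_2,x_3$ all have $\ex=1$, and they have the same neighborhood $W$, consisting of $F$ and the core. Their links give four bipartitions of $W$, so each element of $W$ receives a binary word of length $4$. A set $W-ab$ lies in zero or two facets, and no facet lies in $W$. So any two words differ in zero or two places. There are at most four distinct words of length $4$ at pairwise distance $2$, while $|W|\geq5$. Thus two vertices have the same word. They are twins, a contradiction. Hence $S_0=\RP_6$ and $|V|=D+4$.
\end{proof}

\begin{Lemma}\label{g1bound}
We have $g_1\leq3$.
\end{Lemma}

\begin{proof}
Suppose $g_1\geq4$. Let $F$ be any face whose link $S$ is a projective plane, and put $Y=V(\st F)$. Then $\gamma(Y)\geq3$.

Assume $Y\neq V$. By Lemma \ref{delete}$(i)$, $\gamma(Y)=3$ and some $u\notin Y$ has $\ex(u)=1$. If $|V\setminus Y|\geq2$, then Lemma \ref{delete}$(ii)$ gives two adjacent vertices with $\ex=1$, contrary to Lemma \ref{minimal}$(iv)$. So $V=Y\cup\{u\}$, and Lemma \ref{onemore} gives $g_1=3$. Therefore $V(\st F)=V$ for every such $F$.

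Fix $F$ and put $K=G-F$. This graph has $g_1+4\geq8$ vertices, and it is the graph of $S$ with at most one extra edge. A vertex of $K$ has $\ex=\deg_K-3$. By Lemma \ref{minimal}, no three vertices disconnect $K$, and every edge of $K$ lies in at least three $3$-cycles. By Proposition \ref{irr}, the extra edge is present. Call it $pq$.

\medskip
\noindent\textbf{Claim 1:} A vertex of degree $4$ in $K$ has degree $4$ in $S$, and $pq$ is not a diagonal of its link in $S$. In particular, $S$ has no vertex of degree $3$.

Otherwise, delete the vertex from $S$ and fill the hole with one triangle, or with two triangles sharing $pq$. The result is a triangulation $S_0$ as in Lemma \ref{onemore}, so $g_1=3$.

\medskip
\noindent\textbf{Claim 2:} Every $3$-cycle of $S$ that bounds a disc is a face.

Take a counterexample whose disc is minimal. There are vertices strictly inside and strictly outside the disc, so we may assume that $p$ is inside and $q$ is outside. By Claim 1, there is another vertex $x$ inside. Take an edge $xz$ with $z\neq p$. It lies in a $3$-cycle of $K$ that is not a face of $S$. This cycle avoids $q$, so it lies in the disc and bounds a smaller disc. This is a contradiction.

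\medskip
\noindent\textbf{Claim 3:} $K$ has no vertex of degree $4$.

Let $u$ be such a vertex. By Claim 1 and Lemma \ref{minimal}$(iv)$, both diagonals of its link are edges of $S$. They cut the M\"obius band outside the star of $u$ into two discs. Each disc is bounded by a $4$-cycle through the four neighbors of $u$, which we call corners, and contains neither diagonal of that cycle. So the interior vertices of each disc span a nonempty connected graph in $S$.

As $S$ has at least eight vertices, one of the discs has at least two interior vertices. Since $pq\notin S$, one of them, say $x$, differs from $p$ and $q$. Let $z\notin\{p,q\}$ be a neighbor of $x$. The edge $xz$ lies in a non-facial $3$-cycle $xzz'$ of $S$. By Claim 2 this cycle leaves the disc, so $z$ and $z'$ are opposite corners.

If $x$ were adjacent to all four corners, Claim 2 would make it the only interior vertex. So $x$ has at most two neighbors besides $p$ and $q$. Hence $x$ has degree $4$ and $pq$ is a diagonal of its link, contrary to Claim 1.

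\medskip
Now $\ex(v)\geq2$ for all $v\in V$. Choose $x\in F$. In the normal $3$-pseudomanifold $\lk(F-x)$, the sum of $2-\chi$ over all vertex links is even. So there is a vertex $y$ of $K$ such that $(F-x)y$ also has link $\RP$. The star of this face contains all vertices, so $y$ is adjacent to every other vertex.

Put $K'=K-y$. This graph has $n'\geq7$ vertices and $2n'+1$ edges. Its degrees are at least $4$, and no two vertices disconnect it. Since $\sum(\deg-4)=2$, at most two vertices have degree at least $5$.

Let $w$ have degree $4$ in $K'$. Then $\ex(w)=2$, and $w$ has at least two non-neighbors. Lemma \ref{delete}$(ii)$ gives $s(w)\leq1$. So there are at least two non-edges among its four neighbors in $K'$. Every edge of $K'$ lies in at least two $3$-cycles of $K'$, so these four neighbors induce a $4$-cycle.

Suppose three vertices of degree $4$ form a $3$-cycle. With their three further neighbors they span the graph of an octahedron. Since $n'\geq7$ and no two vertices disconnect $K'$, those three neighbors all have degree at least $5$. This is impossible.

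So, for each $w$ of degree $4$, the vertices of degree at least $5$ meet every edge of the $4$-cycle around $w$. Hence there are exactly two of them. They have degree $5$, are not adjacent, and are adjacent to all other vertices. Thus $K'$ is the graph of the pentagonal bipyramid, which is planar.

The class of graphs that become planar after deleting one vertex is closed under minors. By Proposition \ref{irr}, $K$ has the graph of $\RP_6$ or of $\RP_7$ as a minor. Neither graph is in this class, since deleting a vertex leaves a graph containing $K_5$ or $K_{3,3}$. This is a contradiction.
\end{proof}

\begin{Lemma}\label{matching}
If $g_1=3$, then some vertex $u$ has $\ex(u)=1$.
\end{Lemma}

\begin{proof}
Otherwise the $6-g_2\geq2$ non-edges form a matching. Let $e_1e_3$ and $e_2e_4$ be two of them, with indices in $\mathbb Z_4$. Let $\Omega$ be the set of the other $D$ vertices.

Each $e_i$ has $\ex(e_i)=2$ and $s(e_i)\leq2$, so its link is a sphere. This link has the missing face $e_{i-1}e_{i+1}$, which is not a chord. The edge $e_ie_{i+1}$ is not admissible, so $r=2$ in Proposition \ref{FF}$(ii)$. The classes are $\{e_{i-1}\},\{e_{i+1}\},Q_i,M_i,P_i$, and $e_{i+1}Q_i$ is a chord of $e_i$.

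The missing faces of $\lk e_ie_{i+1}$ are $Q_i$ and $M_iP_i$. Computed in $\lk e_{i+1}$, they are $P_{i+1}$ and $Q_{i+1}M_{i+1}$. Now $Q_i$ is a face of $\lk e_{i+1}$, and $Q_{i+1}M_{i+1}$ is not. So $Q_i=P_{i+1}$; call this set $R_i$. Then $R_{i-1},R_i,M_i$ partition $\Omega$. For distinct $x,x'\in\Omega$, we have:
\begin{itemize}
\item $e_i(\Omega-x)$ is a facet if and only if $x\in M_i$;
\item $e_ie_{i+1}(\Omega-xx')$ is a facet if and only if $R_i$ contains exactly one of $x,x'$.
\end{itemize}

Take $x\in M_i$. It lies in some $R_j$, since otherwise $\Omega-x$ would lie in four facets. So it lies in exactly one $R_j$, and $j\in\{i+1,i+2\}$. As this holds for each $i$, we may assume after rotating the indices that some $x_1$ lies only in $R_1$ and some $x_3$ lies only in $R_3$. Then the link of $\Omega-x_1x_3$ contains the disjoint cycles $e_1e_2x_1$ and $e_3e_4x_3$. This contradicts normality.
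\end{proof}

\begin{Lemma}\label{last}
We have $g_1\neq3$.
\end{Lemma}

\begin{proof}
Suppose $g_1=3$, and take $u$ with $\ex(u)=1$. Let $\lk u=\p\s\star\p\tau$ and $W=\s\tau$, and let $v,w$ be the non-neighbors of $u$. Define graphs on $W$ by
\[
H_v=\{ab: v(W-ab)\in\D\},\qquad H_w=\{ab: w(W-ab)\in\D\}.
\]
No facet lies in $W$, and each set $W-ab$ lies in zero or two facets. So a pair with one end in $\s$ and one in $\tau$ belongs to exactly one of $H_v,H_w$. A pair inside $\s$ or inside $\tau$ belongs to both graphs or to neither.

Apply Proposition \ref{FF} to $\lk v$ on the set $W\cup\{w\}$. It shows that $H_v$ is a blow-up of the $5$-cycle, possibly with isolated vertices, or is bipartite with nested neighborhoods. Also, $vw(W-abc)$ is a facet if and only if $abc$ contains exactly one edge of $H_v$. The same holds for $H_w$.

Since $\tau\in\D$, some facet contains $\tau$ and avoids $w$. It has the form $v(W-aa')$ with $aa'\subseteq\s$. So $H_v$ has an edge inside $\s$, and likewise one inside $\tau$. Neither graph has a $3$-cycle, so we obtain the following.
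\begin{quote}
$(\ast)$ If $aa'$ is an edge inside $\s$ and $c\in\tau$, then $c$ is adjacent to exactly one of $a,a'$ in $H_v$, and to the other one in $H_w$. The same holds with $\s$ and $\tau$ exchanged.
\end{quote}
In particular, neither graph has an isolated vertex.

\medskip
\noindent\textbf{Case 1:} Both graphs are bipartite.

Give each vertex two signs, recording its side in $H_v$ and in $H_w$. By $(\ast)$, the product of the two signs is constant on $\s$ and has the opposite constant value on $\tau$. So the ends of a pair between $\s$ and $\tau$ are on opposite sides in exactly one of the graphs, and the pair is an edge of that graph.

If each of $\s,\tau$ contained a non-edge of $H_v$ with ends on opposite sides, these four vertices would induce two disjoint edges. So we may assume that every pair on opposite sides in $H_v$ is an edge, except possibly for pairs inside $\s$.

Among the vertices of $\s$ on one side, choose $a$ with a minimal nonempty neighborhood in $\s$, and let $a'\in\s$ be a neighbor of $a$. Let $U$ be the union of the $H_v$-neighborhoods of $a$ and $a'$. By nestedness, $U$ induces a complete bipartite graph. Put
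\[
\alpha=U-aa'\supseteq\tau,\qquad \beta=vw(W\setminus U).
\]
Then $\alpha\star\p\beta\subseteq\D$. Also $\beta\notin\D$, since no triple in $U$ contains exactly one edge. The corresponding bistellar move deletes $aa'$ from $H_v$ and $H_w$ and does not change these graphs otherwise. It preserves the vertex set, the star of $u$, the absence of facets in $W$, and the nestedness of the neighborhoods. The non-edges $uv$ and $uw$ remain, so $g_2\leq4$.

Repeat this move until no edge is left inside $\s$. Then $\tau$ is no longer a face, and $u$ has an admissible edge. This contradicts minimality.

\medskip
\noindent\textbf{Case 2:} One of the graphs, say $H_v$, is a blow-up of the $5$-cycle, with classes $C_i$ $(i\in\mathbb Z_5)$.

By $(\ast)$, if $C_i$ and $C_{i+1}$ both meet $\s$, then $C_{i+3}\subseteq\s$, and similarly for $\tau$. We may assume that $C_0$ and $C_1$ meet $\s$, so that $C_3\subseteq\s$. An edge inside $\tau$ can then only join $C_1$ to $C_2$, or $C_0$ to $C_4$. By symmetry assume the former. Then $C_4\subseteq\tau$. The same rule now gives $C_0\subseteq\s$ and $C_2\subseteq\tau$.

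Two vertices that lie in the same class and in the same one of $\s,\tau$ are twins. So $|W|=6$ and $d=4$. Write $C_1=\{1,5\}$ and $C_i=\{i\}$ for $i\neq1$, with $\s=013$ and $\tau=245$. The facets of $\D$ are
\begin{align*}
&u\star\{01,03,13\}\star\{24,25,45\},\\
&v\star\{2345,1234,0345,0134,0145,0125,1235\},\\
&w\star\{2345,0134,1345,0234,0235,0124\},\\
&vw\star\{245,124,035,013,145,025,012,135\}.
\end{align*}
The graph $H_w=\{01,02,14,15,25,35\}$ is bipartite, so $\lk w$ is a sphere, as is $\lk u$. The edges $v1$ and $v5$ have link $\RP_6$. The links of $14$, $34$ and $35$ have seven vertices and twelve triangles, so they are projective planes. Every vertex lies on zero or two edges with link $\RP$. The only remaining candidate is $02$, which cannot occur alone. So the singular set of $\D$ is the cycle $v,1,4,3,5$.

The subcomplex induced on $\{u,v,w,0,2\}$ is $vw02\cup u02$. It collapses to $v$ by removing only faces off the singular cycle. The subcomplex induced on the other vertices is the tetrahedron $1345$. It collapses to the path $1,4,3,5$ by removing only faces off the singular cycle, and then along that cycle to the vertex $3$.

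An elementary collapse whose two open faces lie in the same intrinsic stratum does not change the regular neighborhood \cite{Akin,Stone}. So the derived neighborhoods of these two complementary subcomplexes are cones over $\lk v$ and $\lk 3$. They cover $\D$ and meet in their common base. Hence $\D$ is PL homeomorphic to the suspension of $\lk v$, which is $\mathbb S^1\star\RP$. This contradicts the choice of $\D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainB}]
If there is no singular vertex, apply Theorem \ref{MainA}$(ii)$. If the theorem fails for a complex with a singular vertex, choose $\D$ as above. By Lemmas \ref{g1bound} and \ref{last}, $g_1\leq2$. As $\D$ is not a sphere, it is of type $(i)$ in Proposition \ref{FF}. It has at least seven vertices, so some class contains two vertices. These are twins, contrary to Lemma \ref{minimal}$(ii)$.
\end{proof}

\begin{Corollary}
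For $d\geq3$, every normal $d$-pseudomanifold with $g_2=3$ that is not a sphere is PL homeomorphic to $\mathbb S^{d-3}\star\RP$.
\end{Corollary}

\begin{Remark}\label{sharp}
Barnette's non-polytopal $3$-sphere \cite{Barnette73} has $8$ vertices and $27$ edges, so $g_2=5$. A one-vertex suspension at a vertex adjacent to all others preserves $g_2$, again has such a vertex, and contains the original sphere as a vertex link. Links in polytopal spheres are polytopal. So there is a non-polytopal $d$-sphere with $g_2=5$ for every $d\geq3$, and the bound $4$ in Theorems \ref{MainA}$(ii)$ and \ref{MainB} cannot be raised in any dimension. The nine-vertex $\mathbb{CP}^2$ of \cite{KB} has $g_2=6$, so Theorem \ref{MainA}$(i)$ is optimal for $d=4$, as already observed in \cite{BS2}.
\end{Remark}

\begin{Remark}
Two questions remain open here. We do not know whether every normal $d$-pseudomanifold with $g_2=5$ that is not a sphere is PL homeomorphic to $\mathbb S^{d-3}\star\RP$. Iterated one-vertex suspensions of the seven-vertex torus show that this fails for $g_2=6$. We also do not determine, for a fixed $d\geq5$, the least $g_2$ of a homology $d$-manifold that is not a PL sphere.
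\end{Remark}

\end{document}
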